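\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathds{1}}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{Exact Optimal Regulation of Flow Networks\\ with Active Input Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study optimal regulation of a flow network with unknown demand, saturated inputs and flows, and convex costs that need be neither smooth nor strictly convex. We give distributed controllers that achieve exact regulation and converge to the constrained optimum whenever regulation from every initial state is possible at all, a property that we characterize by cut conditions. For constant demand any positive gains will do. For uniformly continuous demand one gain has to grow, arbitrarily slowly, and we prove that this cannot be avoided. A district heating network illustrates the conditions.
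\end{abstract}

\section{INTRODUCTION}

District heating systems, inventories and data networks can be described by storage nodes that exchange material over links of limited capacity. A controller for such a network has to keep the stored quantities at their setpoints, at the lowest cost and without knowing the demand. An economical operating point typically runs the cheapest producers at full capacity and leaves some links idle, so the constraints matter at steady state as well as during transients.

If costs are disregarded, the effect of saturation is well understood. Wei and van der Schaft \cite{wei2013,wei2014} give necessary and sufficient conditions for a saturated proportional-integral (PI) controller to balance the storage levels. Costs on the flows are considered in \cite{bauso2013}, where a saturated proportional law produces the flow of least norm but leaves an offset in the storage. For $p$-norm costs with $1<p<\infty$, a PI controller that removes the offset is given in \cite{blanchini2022}.

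Production costs and hard bounds are combined by Scholten, De Persis and Tesi \cite{scholten2016}. Their Theorem~2 gives convergence to a prescribed neighborhood of the optimum. It requires strictly convex quadratic costs whose coefficients are not all equal, a strongly connected graph, gains computed from global data, and that the \emph{unconstrained} optimum lies strictly within all bounds. Three problems are left open there: exact convergence, general convex costs, and time-varying demands and references. The strongest later result for this problem that we know of is by Trip, Scholten and De Persis \cite{trip2019}. They obtain exact convergence on connected graphs with arbitrary gains, and also admit nonlinear output maps and compartmental flows, which we do not consider. However, their costs remain quadratic, the demand remains constant, and the unconstrained optimum must still lie strictly within the bounds.

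Demands generated by a known exosystem are treated by internal models in \cite{burger2015}. The controller of \cite{burger2014} allows costs of Legendre type, but it has access to the demand and imposes the capacities only asymptotically. For adversarial demands, local balancing rules are known to keep the storage bounded even at full load \cite{awerbuch2001,anshelevich2008}. These results concern neither convergence nor costs.

This paper settles the three problems of \cite{scholten2016}, for arbitrary graphs and arbitrary convex costs on nodes and edges. First, for constant demand we give a time-invariant controller that converges to the constrained optimum for all positive gains. It regulates the storage exactly under a cut condition that is necessary for every controller. We also determine its behavior for all demands that violate this condition, and show that convergence is exponential for linear-quadratic costs (Theorem~\ref{thm:const}). Second, for time-varying demands and references we give a memoryless controller with a growing gain. It regulates the storage from every initial state if and only if an open-loop input that knows the entire future can do so, and it tracks the moving optimum if the demand is uniformly continuous (Theorem~\ref{thm:tv}). Third, we show that neither the growth of the gain nor the reference to every initial state can be removed (Theorem~\ref{thm:limits}).

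Several ingredients are borrowed. The first controller joins a proximally regularized saddle flow, see {\it e.g.} \cite{goldsztajn2021,yamashita2020}, with model recovery anti-windup \cite{teel1997}. The second is a regularized continuous-time form of the drift-plus-penalty rule \cite{neely2010}, and for quadratic costs it is a saturated proportional law as in \cite{bauso2013}. Both proofs rest on a convergence lemma, Lemma~\ref{lem:descent}. Its first part is a continuous-time relative of the boundedness of iterated projections \cite{meshulam1996,bauschke2025} and of the invariants in \cite{anshelevich2008}.

Section~\ref{sec:model} contains the model, the control problem and the cut conditions. Constant demands are treated in Section~\ref{sec:const} and time-varying ones in Section~\ref{sec:tv}. Section~\ref{sec:case} is a case study and Section~\ref{sec:concl} concludes. The technical lemmas are proved in Appendix~\ref{app}.

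\subsection{Notation}

Let $\mathcal G=(\mathcal E,\mathcal V)$ be a directed graph with $n$ nodes and $m$ edges. Its incidence matrix $B\in\R^{n\times m}$ has $b_{ik}=1$ if edge $k$ enters node $i$, $b_{ik}=-1$ if it leaves node $i$, and $b_{ik}=0$ otherwise. The indicator vector of $S\subseteq\mathcal V$ is $\one_S$, and $\one=\one_{\mathcal V}$. Norms are Euclidean and vector inequalities hold element-wise. The subdifferential of a convex function $F$ is $\partial F$. We write $o(1)$ for a quantity that vanishes as $t\to\infty$.

\section{FLOW NETWORKS}\label{sec:model}

\subsection{Model}

As in \cite{scholten2016}, the storage levels $x\in\R^n$ obey
\begin{equation}
\dot x=Bu_e+u_p+d,\qquad y=x-\bar x,
\end{equation}
where $u_p\in\R^n$ is the production, $u_e\in\R^m$ is the flow on the edges and $y$ is measured. We allow any bounded measurable disturbance $d$ and any Lipschitz reference $\bar x$. No connectivity is assumed. With $u=(u_p,u_e)\in\R^N$, $N=n+m$, $A=[\,I\ \ B\,]$ and the net disturbance $w=d-\dot{\bar x}$, the model becomes
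\begin{equation}\label{model}
\dot y=Au+w .
\end{equation}
A constant $d$ and a ramp reference, as considered in \cite{scholten2016}, give a constant $w$. We denote the columns of $A$ by $a_k$ and let $\alpha=\max_k\|a_k\|$.

An input is \emph{admissible} if it is measurable and takes its values in the box
\[
U=\{u\in\R^N\mid u^-\le u\le u^+\},
\]
where $u^-\le u^+$ are finite. Equal bounds model a node without a producer, and a zero lower bound models a unidirectional edge. The projection onto $U$ is denoted by $\sat$.

\subsection{Optimal input}

The cost is $C(u)=\sum_{k=1}^N C_k(u_k)$, where each $C_k:\R\to\R$ is convex. For $w\in\R^n$ let $\rho(w)$ be the element of least norm in $AU+w$. We call $w$ \emph{feasible} if $\rho(w)=0$, that is, if some $u\in U$ balances it. Consider
\begin{equation}\label{opt}
\underset{u\in U}{\text{minimize}}\quad C(u)\qquad\text{subject to}\quad Au+w=\rho(w).
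\end{equation}
For feasible $w$ this is the minimum cost production and flow problem. Otherwise it selects the cheapest of the inputs with least imbalance. Its solution set $\mathcal U^*(w)$ is nonempty, compact and convex, and we let $\bar u(w)$ be its element of least norm.

Both controllers use the proximal map
\[
P_\gamma(z)=\argmin_{\nu\in U}\Big\{\gamma C(\nu)+\tfrac12\|\nu-z\|^2\Big\},\qquad\gamma>0,
\]
which acts element-wise and is nonexpansive. If $F$ equals $C$ on $U$ and $+\infty$ elsewhere, then $\nu=P_\gamma(z)$ if and only if $z-\nu\in\gamma\,\partial F(\nu)$. Let $L$ be a common Lipschitz constant of the $C_k$ on $[u_k^-,u_k^+]$, and let $R$ bound all $|u_k^\pm|$. Then
\begin{equation}\label{proxsat}
P_\gamma(z)_k=u_k^+\ \text{ if } z_k>R+\gamma L,\qquad P_\gamma(z)_k=u_k^-\ \text{ if } z_k<-R-\gamma L .
\end{equation}
For $C_k(\nu)=s_k+r_k\nu+\frac12q_k\nu^2$ with $q_k\ge0$, the element $P_\gamma(z)_k$ is the saturation of $(z_k-\gamma r_k)/(1+\gamma q_k)$.

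\subsection{Control problem}

\begin{problem}\label{prob}
Find a distributed controller, which does not use $w$, such that for every initial condition $u(t)\in U$ for all $t\ge0$, and
\begin{equation}\label{goals}
\lim_{t\to\infty}y(t)=0,\qquad \lim_{t\to\infty}\dist\big(u(t),\mathcal U^*(w(t))\big)=0 .
\end{equation}
\end{problem}

We measure the controllers against the following property, which any solution of Problem~\ref{prob} presupposes.

\begin{definition}
Given $w(\cdot)$, the network is \emph{regulable} if for every $y(0)$ some admissible input yields $y(t)\to0$. This input may depend on $y(0)$ and on the whole function $w(\cdot)$.
\end{definition}

To make this property explicit, let
\[
\sigma(p,w)=\max_{u\in U}\,p^T(Au+w),\qquad \mathcal P=\{\pm\one_S\mid\emptyset\ne S\subseteq\mathcal V\}.
\]
Thus
\[
\sigma(\one_S,w)=\sum_{i\in S}(u_p^++w)_i+\sum_{k\text{ enters }S}(u_e^+)_k-\sum_{k\text{ leaves }S}(u_e^-)_k
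\]
is the highest rate at which the set $S$ can be filled, and $\sigma(-\one_S,w)$ is the highest rate at which it can be drained.

\begin{definition}
A constant $w$ satisfies the \emph{cut condition} if
\begin{equation}\label{cut}
\sigma(p,w)>0\qquad\text{for all }p\in\mathcal P .
\end{equation}
A function $w(\cdot)$ satisfies the \emph{integral cut condition} if
\begin{equation}\label{icut}
\lim_{T\to\infty}\int_0^T\sigma(p,w(t))\,dt=+\infty\qquad\text{for all }p\in\mathcal P .
\end{equation}
It is \emph{balanced in the limit} if there is an admissible $u^\circ$ for which $\int_0^T(Au^\circ+w)\,dt$ converges as $T\to\infty$.
\end{definition}

For constant $w$, conditions \eqref{cut} and \eqref{icut} coincide. If $w(t)$ is feasible for all $t$, then $w$ is balanced in the limit: take $u^\circ=\bar u(w)$, which is measurable by Lemma~\ref{lem:sens}. Divergent integrals of support functions, as in \eqref{icut}, are classical in open-loop null controllability \cite{schmitendorf1980}.

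\begin{lemma}\label{lem:cuts}
\begin{enumerate}
\item[(i)] If \eqref{cut} or \eqref{icut} holds, then it holds for every $p\in\R^n\setminus\{0\}$.
\item[(ii)] If the network is regulable, then $w$ is balanced in the limit and satisfies \eqref{icut}.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $p=\int_0^\infty(\one_{\{i\mid p_i>\tau\}}-\one_{\{i\mid p_i<-\tau\}})\,d\tau$. This writes $p\neq0$ as a finite sum $\sum_j\theta_jp^j$ with $\theta_j>0$ and $p^j\in\mathcal P$. Each $p^j$ arises by applying a nondecreasing function that vanishes at $0$ to the elements of $p$. Hence $a_k^Tp^j$ is zero or has the sign of $a_k^Tp$, and a maximizer of $p^TAu$ over $U$ maximizes every $(p^j)^TAu$. It follows that $\sigma(p,w)=\sum_j\theta_j\sigma(p^j,w)$ for all $w$.

(ii) Any input that yields $y\to0$ can serve as $u^\circ$. If it does so from $y(0)=-Mp$, then $\int_0^T\sigma(p,w)\,dt\ge p^T(y(T)-y(0))\to M\|p\|^2$. Since $M$ is arbitrary, \eqref{icut} follows.
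\end{proof}

\section{CONSTANT CASE}\label{sec:const}

Throughout this section $w$ is constant and $\rho=\rho(w)$.

\subsection{Controller design}

We assign a state $\xi_k$ to each producer and each edge, and a state $\eta_i$ to each node. The controller is
\begin{subequations}\label{ctrl1}
\begin{align}
\dot\xi&=\gamma_1(v-\xi), & v&=P_{\gamma_2}\big(\xi-\gamma_3A^T(y+\eta)\big),\\
\dot\eta&=A(v-u), & u&=\sat(v-\gamma_4A^Ty),
\end{align}
\end{subequations}
with gains $\gamma_1,\dots,\gamma_4>0$. The signal $v$ is a candidate for the optimal input, and $u$ corrects it in order to remove the storage error. The state $\eta$ records this correction, so that $\frac{d}{dt}(y+\eta)=Av+w$. The search for the optimum is therefore driven by the true disturbance and is not affected by the correction.

\begin{remark}
Each producer or edge uses its own cost and bounds, and the values $y_i,\eta_i$ of the one or two nodes that it touches. Node $i$ uses $v_k-u_k$ for its own producer and its incident edges. The controller is thus distributed over the physical graph. The closed loop is globally Lipschitz, so its solutions are unique and exist for all $t\ge0$.
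\end{remark}

Let $U_\rho$ be the face of $U$ on which $\rho^TAu$ is minimal. It is obtained by fixing $u_k=u_k^-$ if $a_k^T\rho>0$ and $u_k=u_k^+$ if $a_k^T\rho<0$. In particular $U_\rho=U$ for feasible $w$. By the definition of $\rho$ we have $\rho^T(Au+w)\ge\|\rho\|^2$ on $U$. Consequently $U_\rho$ contains all $u\in U$ with $Au+w=\rho$, and
\begin{equation}\label{sigmarho}
\sigma(-\rho,w)=-\|\rho\|^2 .
\end{equation}
We write $P^\rho_{\gamma}$ and $\sat_\rho$ for the maps $P_\gamma$ and $\sat$ with $U$ replaced by $U_\rho$. We first analyze the signal $v$.

\begin{lemma}\label{lem:v}
Along every solution of \eqref{model}, \eqref{ctrl1}, $v(t)$ converges to a point of $\mathcal U^*(w)$.
\end{lemma}

\begin{proof}
Let $\mu=y+\eta-t\rho$ and take $\xi^\circ\in\mathcal U^*(w)$. A feasible and bounded program with a finite convex cost and affine constraints has Lagrange multipliers \cite[Theorem~28.2]{rockafellar1970}. Hence there is a $\mu^\circ$ such that $\xi^\circ$ minimizes $\gamma_2C(\nu)+\gamma_3(\mu^\circ)^TA\nu$ over $U$. Since $\xi^\circ$ also minimizes $\rho^TA\nu$ over $U$, we have for all $t\ge0$
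\[
-\gamma_3A^T(\mu^\circ+t\rho)\in\gamma_2\partial F(\xi^\circ),\qquad \xi-v-\gamma_3A^T(\mu+t\rho)\in\gamma_2\partial F(v).
\]
Monotonicity of $\partial F$ gives $\gamma_3(\mu-\mu^\circ)^TA(v-\xi^\circ)\le(\xi-v)^T(v-\xi^\circ)$. Because $\dot\mu=A(v-\xi^\circ)$, the function
\begin{equation}\label{V}
V=\frac1{2\gamma_1}\|\xi-\xi^\circ\|^2+\frac{\gamma_3}2\|\mu-\mu^\circ\|^2
\end{equation}
satisfies
\begin{equation}\label{Vdot}
\dot V\le(\xi-\xi^\circ)^T(v-\xi)+(\xi-v)^T(v-\xi^\circ)=-\|v-\xi\|^2 .
\end{equation}
So $\xi$ and $\mu$ are bounded. By \eqref{proxsat}, each $v_k$ with $a_k^T\rho\ne0$ eventually equals its value on $U_\rho$. From some time on, $(\xi,\mu)$ therefore solves the autonomous system
\begin{equation}\label{aut}
\dot\xi=\gamma_1(v-\xi),\qquad\dot\mu=Av+w-\rho,\qquad v=P^\rho_{\gamma_2}(\xi-\gamma_3A^T\mu).
\end{equation}
The equilibria of \eqref{aut} are the pairs $(\xi^\circ,\mu^\circ)$ for which $A\xi^\circ+w=\rho$ and $\xi^\circ$ minimizes $\gamma_2C(\nu)+\gamma_3(\mu^\circ)^TA\nu$ over $U_\rho$. They include the pair chosen above, and all of them have $\xi^\circ\in\mathcal U^*(w)$. The same computation, with $U_\rho$ in place of $U$, shows that \eqref{Vdot} holds along all solutions of \eqref{aut} when $V$ is centered at any equilibrium.

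By LaSalle's invariance principle, $v=\xi$ on the limit set of $(\xi,\mu)$. Along a solution in this compact set $\xi$ is constant. Then $\dot\mu$ is constant too, and hence zero. So the limit set consists of equilibria. If $V$ is centered at one of them, it is eventually nonincreasing and has zero as a cluster value. Thus $(\xi,\mu)$ converges to that equilibrium and $v\to\xi^\circ$.
\end{proof}

The first main result covers every constant disturbance.

\begin{theorem}\label{thm:const}
Consider \eqref{model} in closed loop with \eqref{ctrl1}, for any $w\in\R^n$, any positive gains and any initial condition.
\begin{enumerate}
\item[(i)] The input $u(t)$ converges to a point of $\mathcal U^*(w)$, and $y(t)-t\rho(w)$ converges.
\item[(ii)] If the cut condition \eqref{cut} holds, then $y(t)\to0$, so that Problem~\ref{prob} is solved. If it fails, then the network is not regulable and no controller solves Problem~\ref{prob}.
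\item[(iii)] If each $C_k$ is linear-quadratic on each of finitely many intervals covering $\R$, then the convergence in (i) is exponential, with constants that may depend on the initial condition.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $u^*\in\mathcal U^*(w)$ be the limit of $v$ and let $z=y-t\rho$. Since $u^*\in U_\rho$,
\[
\dot z=A(u-u^*),\qquad u=\sat(v-\gamma_4A^Tz-\gamma_4tA^T\rho),\qquad u^*=\sat(u^*-\gamma_4tA^T\rho).
\]
Let $\delta>0$ and let $t$ be so large that $\|v-u^*\|\le\gamma_4\delta$. As $\sat$ is nondecreasing in each element, $a_k^Tz>\delta$ implies $u_k\le u_k^*$, and $a_k^Tz<-\delta$ implies $u_k\ge u_k^*$. By Lemma~\ref{lem:descent}(ii), $z$ converges to some $z_\infty$.

Because $z$ is bounded, $u=\sat_\rho(v-\gamma_4A^Tz)$ for large $t$. With $g(z)=\sat_\rho(u^*-\gamma_4A^Tz)-u^*$ we then have
\begin{equation}\label{ge}
u-u^*=g(z)+e,\qquad\|e\|\le\|v-u^*\| .
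\end{equation}
The projection $\sat_\rho$ is firmly nonexpansive, which gives
\begin{equation}\label{firm}
\|g(z)\|^2\le-\gamma_4(z-z')^TAg(z)\qquad\text{whenever }g(z')=0 .
\end{equation}
By \eqref{ge}, $\dot z\to Ag(z_\infty)$, and this limit is zero because $z$ converges. Taking $z'=0$ in \eqref{firm} yields $g(z_\infty)=0$. Hence $u\to u^*$.

(ii) Under \eqref{cut} we have $\sigma(p,w)>0$ for all $p\ne0$, by Lemma~\ref{lem:cuts}(i). So \eqref{sigmarho} gives $\rho=0$, and thus $z=y$ and $U_\rho=U$. Now $g(z_\infty)=0$ states that $u^*$ minimizes $z_\infty^TAu$ over $U$. Therefore $\sigma(-z_\infty,w)=-z_\infty^T(Au^*+w)=0$, which forces $z_\infty=0$. The converse is Lemma~\ref{lem:cuts}(ii).

(iii) This is Lemma~\ref{lem:exp}.
\end{proof}

\begin{remark}
The feasibility condition of \cite{scholten2016} provides a balancing input in the interior of $U$ whose production is the unconstrained optimum $\bar u_p$. Since $A^Tp\ne0$ for $p\neq0$, it implies \eqref{cut}. With zero edge costs, every point of $\mathcal U^*(w)$ then has production $\bar u_p$. Theorem~\ref{thm:const} thus solves Problem~2 of \cite{scholten2016} with zero error and at an exponential rate, without conditions on the gains or on the connectivity, and with equal cost coefficients allowed. The assumptions of \cite{trip2019} imply \eqref{cut} in the same way. In contrast to both, \eqref{cut} does not involve the costs and allows constraints to be active at the optimum.
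\end{remark}

\begin{remark}
If $w$ is feasible but \eqref{cut} fails, the input still becomes optimal and the storage error settles at a constant. If $w$ is infeasible, every admissible input gives $(y(t)-y(0))/t\in AU+w$. The drift $\rho(w)$ in (i) is then the smallest possible, and it is attained at the least cost.
\end{remark}

\section{TIME-VARYING CASE}\label{sec:tv}

We now let $w$ be any bounded measurable function. No model of it is available to the controller.

\subsection{Controller design}

Let $\gamma:[0,\infty)\to[1,\infty)$ be continuously differentiable and nondecreasing, with $\gamma\to\infty$ and $\dot\gamma/\gamma\to0$. Such a function can grow arbitrarily slowly. The controller is
\begin{equation}\label{ctrl2}
u=P_{\gamma(t)}\big(-\gamma(t)^2A^Ty\big).
\end{equation}
A producer measures the error of its own node, an edge measures the difference of the errors at its ends, and nothing is communicated. Equivalently, $u(t)$ is the minimizer over $\nu\in U$ of
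\begin{equation}\label{Psi}
\Psi(t,\nu)=y(t)^TA\nu+\frac{C(\nu)}{\gamma(t)}+\frac{\|\nu\|^2}{2\gamma(t)^2}.
\end{equation}
By \eqref{proxsat}, with $\varepsilon(t)=(R+\gamma L)/\gamma^2\to0$,
\begin{equation}\label{bang}
u_k=u_k^-\ \text{ if }a_k^Ty>\varepsilon(t),\qquad u_k=u_k^+\ \text{ if }a_k^Ty<-\varepsilon(t).
\end{equation}
The feedback is bounded, continuous in $t$, and Lipschitz in $y$ on bounded time intervals. Hence the closed loop has unique solutions for all $t\ge0$, and $y$ is Lipschitz. The next lemma describes how the input moves.

\begin{lemma}\label{lem:udot}
Along every solution of \eqref{model}, \eqref{ctrl2}, $u$ is locally Lipschitz, and for all $k$ and almost all $t$
\begin{equation}\label{udot}
\dot u_k\Big(a_k^T\dot y+\frac{\dot\gamma}{\gamma}\big(a_k^Ty-\gamma^{-2}u_k\big)\Big)\le0 .
\end{equation}
\end{lemma}

\begin{proof}
We have $-\gamma A^Ty-u/\gamma\in\partial F(u)$, and $F$ is separable. Let $\Delta$ denote the increment between two times $t$ and $t'$. Monotonicity in each element gives
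\[
\Delta u_k\;\Delta(\gamma a_k^Ty+u_k/\gamma)\le0 .
\]
Since $\Delta(u_k/\gamma)=\Delta u_k/\gamma(t)+u_k(t')\Delta(1/\gamma)$, we obtain $|\Delta u_k|\le\gamma(t)\big(|\Delta(\gamma a_k^Ty)|+R|\Delta(1/\gamma)|\big)$. So $u$ is locally Lipschitz. Now divide the displayed inequality by $\gamma(t)(t'-t)^2$, let $t'\to t$, and drop the nonnegative term $\dot u_k^2/\gamma^2$.
\end{proof}

For $t\ge h>0$ let $\omega_h(t)=\sup_{s\in[t-h,t]}\|w(s)-w(t)\|$. We can now state the second main result.

\begin{theorem}\label{thm:tv}
Let $w$ be bounded and measurable. The following statements are equivalent:
\begin{enumerate}
\item[(a)] the network is regulable;
\item[(b)] $w$ is balanced in the limit and satisfies the integral cut condition \eqref{icut};
\item[(c)] controller \eqref{ctrl2} yields $y(t)\to0$ for every $y(0)$.
\end{enumerate}
Moreover, if $w$ is balanced in the limit, then under \eqref{ctrl2} $y(t)$ converges and, for every $h>0$,
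\begin{equation}\label{track}
\|u(t)-\bar u(w(t))\|\le c\,\omega_h(t)+o(1),
\end{equation}
where $c$ depends only on the graph. In particular, for uniformly continuous $w$, controller \eqref{ctrl2} solves Problem~\ref{prob} if and only if the network is regulable.
\end{theorem}

\begin{proof}
Clearly (c) implies (a), and (a) implies (b) by Lemma~\ref{lem:cuts}(ii). In the rest of the proof $w$ is balanced in the limit, by an input $u^\circ$.

We first show that $y$ converges. Let $y^\circ(t)=-\int_t^\infty(Au^\circ+w)\,ds$, which tends to zero. The difference $y-y^\circ$ has derivative $A(u-u^\circ)$. Let $\delta>0$ and let $t$ be so large that $\varepsilon(t)+\alpha\|y^\circ(t)\|\le\delta$. If $a_k^T(y-y^\circ)>\delta$, then $u_k=u_k^-\le u_k^\circ$ by \eqref{bang}. Likewise $a_k^T(y-y^\circ)<-\delta$ gives $u_k\ge u_k^\circ$. By Lemma~\ref{lem:descent}(ii), $y-y^\circ$ converges. Hence $y$ has a limit $y_\infty$.

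Next we show that (b) implies (c). By \eqref{bang}, $u(t)$ minimizes $y_\infty^TAu$ over $U$ for all large $t$. So $-y_\infty^T\dot y=\sigma(-y_\infty,w)$ for almost all large $t$. The integral of the left-hand side converges. By \eqref{icut} and Lemma~\ref{lem:cuts}(i), this is only possible if $y_\infty=0$.

To prove \eqref{track} we estimate the imbalance $Au+w$, first on average and then pointwise. The function $\psi(s)=\Psi(s,u(s))=\min_{\nu\in U}\Psi(s,\nu)$ is locally Lipschitz and converges to $\min_{\nu\in U}y_\infty^TA\nu$. For fixed $s$, the function $s'\mapsto\Psi(s',u(s))-\psi(s')$ is nonnegative and vanishes at $s'=s$. Therefore, almost everywhere,
\begin{equation}\label{psidot}
\dot\psi=\dot y^TAu-\frac{\dot\gamma}{\gamma}\Big(\frac{C(u)}\gamma+\frac{\|u\|^2}{\gamma^2}\Big)=\dot y^TAu+o(1).
\end{equation}
Fix $h$. For given $t$, write $\omega=\omega_h(t)$ and define
\[
z(s)=Au(s)+w(t),\qquad s\in[t-h,t].
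\]
Since $\psi$ and $y$ converge and $w$ is bounded, \eqref{psidot} gives
\[
\int_{t-h}^tz^T\dot y\,ds=\psi(t)-\psi(t-h)+w(t)^T\big(y(t)-y(t-h)\big)+o(1)=o(1).
\]
From $\|\dot y-z\|\le\omega$ we get $\|z\|^2\le2z^T\dot y+\omega^2$. Hence there is an $s_0\in[t-h,t]$ with $\|z(s_0)\|\le\omega+o(1)$.

On $[t-h,t]$ we have $\dot z=A\dot u$, and the bracket in \eqref{udot} differs from $a_k^Tz$ by at most some positive $\delta=\alpha\omega+o(1)$. Thus $\dot u_k\,a_k^Tz\le0$ whenever $|a_k^Tz|>\delta$. Lemma~\ref{lem:descent}(i), applied on $[s_0,t]$, yields
\begin{equation}\label{imb}
\|Au(t)+w(t)\|=\|z(t)\|\le(1+c_1\alpha)\,\omega+o(1).
\end{equation}

It remains to pass from the imbalance to the input. By \eqref{Psi}, $u(t)$ minimizes $C(\nu)+\|\nu\|^2/(2\gamma(t))$ among all $\nu\in U$ with $A\nu=Au(t)$. In the notation of Lemma~\ref{lem:sens}, $u(t)=u_{\gamma(t)}(Au(t))$. Let $b=\rho(w(t))-w(t)$, which is the projection of $-w(t)$ onto $AU$. Then $\|Au(t)-b\|\le\|Au(t)+w(t)\|$ and $\bar u(w(t))=\bar u(-b)$. Lemma~\ref{lem:sens} gives
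\[
\|u(t)-\bar u(w(t))\|\le\|u_{\gamma}(Au(t))-u_{\gamma}(b)\|+\|u_{\gamma}(b)-\bar u(-b)\|\le c_2\|Au(t)+w(t)\|+o(1).
\]
Together with \eqref{imb}, this is \eqref{track} with $c=c_2(1+c_1\alpha)$. If $w$ is uniformly continuous, then $\sup_t\omega_h(t)\to0$ as $h\to0$, so $u(t)-\bar u(w(t))\to0$.
\end{proof}

\begin{remark}
A continuous output of an exosystem that evolves in a compact set is uniformly continuous, so such demands are covered without knowledge of the exosystem. No uniform margin is needed: the demand may touch the capacity of a cut, or converge to it, as long as \eqref{icut} holds. For a demand that is uniformly continuous apart from jumps, \eqref{track} gives asymptotic optimality outside arbitrarily short windows after the jumps.
\end{remark}

\begin{remark}
The incidence structure was used only in Lemma~\ref{lem:cuts}(i). Theorems~\ref{thm:const} and~\ref{thm:tv} therefore hold for every matrix $A\neq0$, for instance for networks with lossy links, if $\mathcal P$ is replaced by $\R^n\setminus\{0\}$.
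\end{remark}

\subsection{Limitations of all controllers}

One may wish for two improvements of Theorem~\ref{thm:tv}: a bounded gain, and success from each individual initial state from which open-loop regulation is possible. Both are impossible, even for centralized controllers. We call a controller \emph{causal} if its output on $[0,t]$ is determined by $y(0)$ and the restriction of $w$ to $[0,t]$.

\begin{theorem}\label{thm:limits}
\begin{enumerate}
\item[(i)] Consider a controller $\dot\zeta=\phi(t,\zeta,y)$, $u=\chi(t,\zeta,y)$, where $\phi$ and $\chi$ are continuous and are Lipschitz in $(\zeta,y)$ uniformly in $t$. For every $w_0\in\R^n$, every $\epsilon>0$ and every initial condition there is a smooth $w$ with $\|w(t)-w_0\|\le\epsilon$ and $\|\dot w(t)\|\le\epsilon$ for all $t$, such that $y(t)\not\to0$.
\item[(ii)] There are a network, an initial state and two Lipschitz disturbances, feasible at all times, with the following property. For each of them some admissible input achieves \eqref{goals}, but no causal controller with admissible inputs achieves $y(t)\to0$ for both.
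\end{enumerate}
\end{theorem}

\begin{proof}
(i) Fix a smooth $\beta:\R\to\R^n$ with support in $(0,1)$, $\|\beta\|\le\epsilon$, $\|\dot\beta\|\le\epsilon$ and $b=\|\int\beta\|>0$. Suppose that $w$ has been chosen on $[0,j]$ for an integer $j\geq0$. Compare the continuations $w_0$ and $w_0+\beta(t-j)$ on $[j,j+1]$. Let $y,y'$ and $u,u'$ be the resulting outputs and inputs, and let $M$ be the maximum of $\|y-y'\|$ on this interval. By Gronwall's inequality $\|u-u'\|\le KM$ there, with $K$ independent of $j$. Integrating \eqref{model} gives $b\le(1+K\|A\|)M$. So for one of the continuations the norm of the output reaches $b/(2+2K\|A\|)$ on $[j,j+1]$. Choose that one for every $j$.

(ii) Take one edge from node $1$ to node $2$, $U=[0,1]^3$ and $y(0)=(2,0)$. For $j=1,2$ let $w^j=-Au^j$, with $u^j$ as follows. The flow $u_e^j$ equals $1/2$ on $[0,4]$, equals $j-1$ on $[5,\infty)$ and is affine in between. The production $u_p^j$ is zero except at node $j$, where it is a Lipschitz function with values in $[0,1]$, compact support in $[5,\infty)$ and integral $2$.

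Under $w^j$ we have $\dot y=A(u-u^j)$. Considering $y_1+y_2$ and then $y_2$, we see that $y\to0$ if and only if
\begin{equation}\label{ex}
u_p=0\ \text{ almost everywhere}\qquad\text{and}\qquad\int_0^\infty(u_e-u_e^j)\,dt=2(j-1).
\end{equation}
This is achieved by $u_p=0$, with $u_e=j/2$ on $[0,4]$ and $u_e=u_e^j$ afterwards. For large $t$ this input is the only one that balances $w^j(t)$, so it is also optimal. On the other hand, $\int_4^\infty(u_e-u_e^1)\,dt\ge-1/4$ and $\int_4^\infty(u_e-u_e^2)\,dt\le1/4$ for every admissible input. So \eqref{ex} forces $\int_0^4(u_e-\frac12)\,dt$ to be at most $1/4$ for $j=1$ and at least $7/4$ for $j=2$. As $w^1=w^2$ on $[0,4]$, a causal controller cannot do both.
\end{proof}

\begin{remark}
If $w_0$ satisfies \eqref{cut} and $\epsilon$ is small, then the disturbance in (i) is feasible at all times and satisfies \eqref{icut}, so \eqref{ctrl2} solves Problem~\ref{prob} for it. The Lipschitz constant of \eqref{ctrl2} is at most $\gamma(t)^2\|A\|$. For unmodeled demands an unbounded gain is thus necessary, and arbitrarily slow growth suffices. A growing gain also amplifies measurement noise, so \eqref{ctrl1} is preferable when the demand is constant over long periods.
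\end{remark}

\section{Case study}\label{sec:case}

We evaluate the conditions, in closed form, on the district heating network of \cite{scholten2016}. It has four nodes, which we place on the directed cycle $1\to2\to3\to4\to1$. The production costs are $\frac12q_i(u_p)_i^2$ with $q=(1,0.7,0.3,0.1)$, transport is free, and the bounds are $0\le(u_p)_i\le0.14$ and $0\le(u_e)_k\le0.1$ (in $\mathrm{m^3/s}$). Let $w=-\ell\one$, where $\ell$ is the sum of the demand and the charging rate at each node.

The unconstrained optimal production is $\frac{4\ell}{331}(21,30,70,210)$. The assumptions of \cite{scholten2016,trip2019} place it strictly within the bounds, which requires $0<\ell<331/6000\approx0.055$. On the other hand, taking $u_e=0$ shows that
\begin{equation}\label{margins}
\sigma(\one_S,w)\ge|S|(0.14-\ell),\qquad\sigma(-\one_S,w)\ge|S|\,\ell,
\end{equation}
with equality for $S=\mathcal V$. The cut condition therefore holds exactly for $0<\ell<0.14$, a range about $2.5$ times as large. For $\ell=0.1$, for example, Theorem~\ref{thm:const} gives exponential convergence of $y$ to zero and of the production to
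\[
u_p=\big(\tfrac{0.84}{17},\ \tfrac{1.2}{17},\ 0.14,\ 0.14\big),
\]
in which the two cheapest producers are saturated. This production is balanced by the admissible flows $(\frac{0.5}{17},0,0.04,0.08)$, listed along the cycle from node $1$. It is optimal because the first two marginal costs are equal and exceed the last two.

Now let $\ell(t)\in[0,0.14]$ be uniformly continuous. By \eqref{margins} and Theorem~\ref{thm:tv}, Problem~\ref{prob} is solvable if and only if both $\int_0^\infty\ell\,dt$ and $\int_0^\infty(0.14-\ell)\,dt$ are infinite, and in that case \eqref{ctrl2} solves it. This includes $\ell(t)=0.07(1+\sin t)$, which reaches both production limits in every period, and $\ell(t)=0.14\,t/(1+t)$, which converges to the full capacity.

\section{CONCLUSION}\label{sec:concl}

For a flow network with saturated inputs and convex costs, exact optimal regulation by distributed feedback is possible as soon as the network is regulable in open loop. For constant demands this is achieved with arbitrary fixed gains. For uniformly continuous demands it is achieved with a gain that grows arbitrarily slowly, and no bounded gain suffices for that class.

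Theorem~\ref{thm:limits}(i) concerns demands without a model. We do not know whether, for a known exosystem, a finite-dimensional controller with fixed gains and only local cost data can track an optimum whose active constraints change over time. Bounds on the storage levels during transients are another direction that we have not addressed.

\begin{thebibliography}{99}

\bibitem{anshelevich2008} E.~Anshelevich, D.~Kempe and J.~Kleinberg. Stability of load balancing algorithms in dynamic adversarial systems. \emph{SIAM Journal on Computing}, 37(5), 2008.

\bibitem{awerbuch2001} B.~Awerbuch, P.~Berenbrink, A.~Brinkmann and C.~Scheideler. Simple routing strategies for adversarial systems. In \emph{Proc. IEEE Symposium on Foundations of Computer Science}, 2001.

\bibitem{bauschke2025} H.~H. Bauschke and T.~T. Tung. On a result by Meshulam. arXiv:2506.22553, 2025.

\bibitem{bauso2013} D.~Bauso, F.~Blanchini, L.~Giarr\'e and R.~Pesenti. The linear saturated decentralized strategy for constrained flow control is asymptotically optimal. \emph{Automatica}, 49:2206--2212, 2013.

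\bibitem{blanchini2022} F.~Blanchini, C.~A. Devia, G.~Giordano, R.~Pesenti and F.~Rosset. Fair and sparse solutions in network-decentralized flow control. \emph{IEEE Control Systems Letters}, 6, 2022.

\bibitem{burger2015} M.~B\"urger and C.~De Persis. Dynamic coupling design for nonlinear output agreement and time-varying flow control. \emph{Automatica}, 51, 2015. arXiv:1311.7562.

\bibitem{burger2014} M.~B\"urger, C.~De Persis and F.~Allg\"ower. Optimal pricing control in distribution networks with time-varying supply and demand. arXiv:1403.6952, 2014.

\bibitem{goldsztajn2021} D.~Goldsztajn and F.~Paganini. Proximal regularization for the saddle point gradient dynamics. \emph{IEEE Transactions on Automatic Control}, 66(9), 2021.

\bibitem{granot1985} F.~Granot and A.~F. Veinott. Substitutes, complements and ripples in network flows. \emph{Mathematics of Operations Research}, 10(3), 1985.

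\bibitem{meshulam1996} R.~Meshulam. On products of contractions. \emph{Discrete Mathematics}, 154, 1996.

\bibitem{neely2010} M.~J. Neely. \emph{Stochastic Network Optimization with Application to Communication and Queueing Systems}. Morgan \& Claypool, 2010.

\bibitem{robinson1981} S.~M. Robinson. Some continuity properties of polyhedral multifunctions. \emph{Mathematical Programming Study}, 14:206--214, 1981.

\bibitem{rockafellar1970} R.~T. Rockafellar. \emph{Convex Analysis}. Princeton University Press, 1970.

\bibitem{schmitendorf1980} W.~E. Schmitendorf and B.~R. Barmish. Null controllability of linear systems with constrained controls. \emph{SIAM Journal on Control and Optimization}, 18(4), 1980.

\bibitem{scholten2016} T.~Scholten, C.~De Persis and P.~Tesi. Quasi-optimal regulation of flow networks with input constraints. arXiv:1606.08220, 2016.

\bibitem{teel1997} A.~R. Teel and N.~Kapoor. The $\mathcal L_2$ anti-windup problem: its definition and solution. In \emph{Proc. European Control Conference}, 1997.

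\bibitem{trip2019} S.~Trip, T.~Scholten and C.~De Persis. Optimal regulation of flow networks with transient constraints. \emph{Automatica}, 104, 2019. arXiv:1708.00728.

\bibitem{wei2013} J.~Wei and A.~J. van der Schaft. Load balancing of dynamical distribution networks with flow constraints and unknown in/outflows. \emph{Systems \& Control Letters}, 62(11), 2013.

\bibitem{wei2014} J.~Wei and A.~J. van der Schaft. A graphic condition for the stability of dynamical distribution networks with flow constraints. arXiv:1403.5203, 2014.

\bibitem{yamashita2020} S.~Yamashita, T.~Hatanaka, J.~Yamauchi and M.~Fujita. Passivity-based generalization of primal-dual dynamics for non-strictly convex cost functions. \emph{Automatica}, 112, 2020. arXiv:1811.08640.

\end{thebibliography}

\appendix
\section{LEMMAS}\label{app}

Let $\delta>0$. We call a locally absolutely continuous function $z$ from an interval to $\R^n$ a \emph{$\delta$-descent path} if, almost everywhere, $\dot z=Af$ for some $f(t)\in\R^N$ that satisfies
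\[
f_k\,a_k^Tz\le0\qquad\text{whenever }|a_k^Tz|>\delta .
\]
Nothing is assumed about the size of $f$, or about $f_k$ when $|a_k^Tz|\le\delta$.

\begin{lemma}\label{lem:descent}
\begin{enumerate}
\item[(i)] There is a constant $c_1$, depending only on $A$, such that every $\delta$-descent path satisfies $\|z(t)\|^2\le\|z(s)\|^2+c_1^2\delta^2$ for $s\le t$.
\item[(ii)] If for every $\delta>0$ there is a $T_\delta$ such that $z$ is a $\delta$-descent path on $[T_\delta,\infty)$, then $z(t)$ converges.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $E$ range over the finitely many subspaces $\{z\mid a_k^Tz=0\text{ for all }k\in K\}$ with $K\subseteq\{1,\dots,N\}$, which include $\R^n$. Let $\Pi_E$ be the orthogonal projection onto $E$, and let $\beta$ be the smallest nonzero value of $\|\Pi_Ea_k\|$ over all $E$ and $k$. Define numbers $\kappa_j\geq0$ by
\[
\kappa_0=0,\qquad\kappa_{j+1}^2=\kappa_j^2+\beta^{-2}(2+\alpha\kappa_j)^2,
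\]
and consider the Lyapunov function
\[
W(z)=\max_EW_E(z),\qquad W_E(z)=\|\Pi_Ez\|^2+\delta^2\kappa_{\operatorname{codim}E}^2 .
\]
Since $\|z\|^2\le W(z)\le\|z\|^2+\kappa_n^2\delta^2$, it suffices to show that $W(z(t))$ is nonincreasing, and to take $c_1=\kappa_n$.

Let $E$ attain the maximum at $z$ and let $j$ be its codimension. Comparison with $\R^n$ gives
\begin{equation}\label{near}
\|z-\Pi_Ez\|\le\delta\kappa_j .
\end{equation}
Let $k$ be such that $\Pi_Ea_k\ne0$. Then $E'=E\cap a_k^\perp$ is the orthogonal complement of $\Pi_Ea_k$ in $E$ and has codimension $j+1$. Comparison with $E'$ gives
\[
\frac{(a_k^T\Pi_Ez)^2}{\|\Pi_Ea_k\|^2}=\|\Pi_Ez\|^2-\|\Pi_{E'}z\|^2\ge\delta^2(\kappa_{j+1}^2-\kappa_j^2),
\]
so that $|a_k^T\Pi_Ez|\ge\delta(2+\alpha\kappa_j)$. By \eqref{near}, $a_k^Tz$ has the same sign as $a_k^T\Pi_Ez$ and modulus at least $2\delta$. Hence $f_k\,a_k^T\Pi_Ez\le0$. This inequality is trivial if $\Pi_Ea_k=0$. Therefore
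\[
\frac d{dt}W_E(z)=2\sum_kf_k\,a_k^T\Pi_Ez\le0 .
\]
The function $W(z(t))$ is locally absolutely continuous, and almost everywhere its derivative equals that of any maximizing $W_E$. It is thus nonincreasing.

(ii) By (i), $z$ is bounded and $\limsup\|z\|^2\le\liminf\|z\|^2+c_1^2\delta^2$ for every $\delta$. So $\|z(t)\|$ converges. Let $p$ be a cluster point of $z$. Take any $\epsilon>0$ so small that $|a_k^Tp|>4\alpha\epsilon$ whenever $a_k^Tp\ne0$, and take $0<\delta\le\alpha\epsilon$ with $2c_1^2\delta^2\le\epsilon^2/4$.

Suppose that $\|z-p\|\le\epsilon$ on an interval $[s,t]$ with $s\ge T_\delta$. If $a_k^Tp=0$, then $a_k^T(z-p/2)=a_k^Tz$. Otherwise $a_k^Tz$ and $a_k^T(z-p/2)$ both have the sign of $a_k^Tp$, and $|a_k^Tz|>\delta$. Hence $z-p/2$ is also a $\delta$-descent path on $[s,t]$. We apply (i) to it and use the identity $\|z-p\|^2=2\|z-p/2\|^2-\|z\|^2+\frac12\|p\|^2$ to obtain
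\[
\|z(t)-p\|^2\le\|z(s)-p\|^2+2c_1^2\delta^2+\big(\|z(s)\|^2-\|z(t)\|^2\big).
\]
We can choose $s\ge T_\delta$ such that the first and the last term on the right are at most $\epsilon^2/4$ for all $t\ge s$. The right-hand side is then at most $3\epsilon^2/4$, so $z$ never leaves the ball of radius $\epsilon$ around $p$ after time $s$. As $\epsilon$ is arbitrarily small, $z\to p$.
\end{proof}

The next lemma rests on an exchange argument that is familiar from the sensitivity analysis of network flows \cite{granot1985}.

\begin{lemma}\label{lem:sens}
For $b\in AU$ and $\gamma>0$ let $u_\gamma(b)$ be the unique minimizer of $C(\nu)+\|\nu\|^2/(2\gamma)$ subject to $\nu\in U$ and $A\nu=b$. There is a constant $c_2$, depending only on $A$, such that $\|u_\gamma(b)-u_\gamma(b')\|\le c_2\|b-b'\|$ for all $b,b'\in AU$. Moreover, $u_\gamma(b)\to\bar u(-b)$ as $\gamma\to\infty$, uniformly in $b\in AU$, and $\bar u$ is Lipschitz on $\R^n$.
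\end{lemma}

\begin{proof}
Let $u=u_\gamma(b)$ and $u'=u_\gamma(b')$. Let $\mathcal K$ be the closed cone of all $f\in\R^N$ such that each $f_k$ is zero or has the sign of $u_k'-u_k$. Suppose that $0\ne f\in\mathcal K\cap\ker A$, scaled so that $|f_k|\le|u_k'-u_k|$ for all $k$. Then $u+f$ and $u'-f$ satisfy the constraints for $b$ and $b'$, respectively. By convexity in each element, the sum of their objective values does not exceed that of $u$ and $u'$. This contradicts the uniqueness of the minimizers. So $\mathcal K\cap\ker A=\{0\}$, and by compactness $\|f\|\le c_{\mathcal K}\|Af\|$ on $\mathcal K$. There are finitely many such cones and $u'-u\in\mathcal K$, which proves the first claim.

Comparing $u_\gamma(b)$ with $\bar u(-b)$ gives $\|u_\gamma(b)\|\le\|\bar u(-b)\|$ and $C(u_\gamma(b))\to C(\bar u(-b))$. Hence the only cluster point of $u_\gamma(b)$ is $\bar u(-b)$. The convergence is uniform because the maps $u_\gamma$ have a common Lipschitz constant on the compact set $AU$. Finally, $\bar u(w)=\bar u(-b)$ where $b$ is the projection of $-w$ onto $AU$, so $\bar u$ is Lipschitz.
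\end{proof}

\begin{lemma}\label{lem:exp}
Under the assumption of Theorem~\ref{thm:const}(iii), $u(t)$ and $y(t)-t\rho$ converge exponentially.
\end{lemma}

\begin{proof}
We use the following consequence of \cite[Proposition~1]{robinson1981}. If a continuous map $G$ is affine on each of finitely many polyhedra that cover its domain and has a zero, then on every bounded set $\dist(\cdot,G^{-1}(0))$ is at most a constant times $\|G\|$. This applies to the vector field of \eqref{aut} and to the map $g$ in \eqref{ge}. We consider only times from which \eqref{aut} and \eqref{ge} hold, and write $k_1,k_2,\dots$ for positive constants that do not depend on $t$.

Let $D(t)$ be the distance from $(\xi(t),\mu(t))$ to the set of equilibria of \eqref{aut}, in the norm whose square appears in \eqref{V}. For $H>0$ let $J^2=\int_t^{t+H}\|v-\xi\|^2ds$. By \eqref{Vdot}, $D$ is nonincreasing, all later states lie within $2D(t)$ of the state at time $t$, and
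\begin{equation}\label{DJ}
D(t+H)^2\le D(t)^2-J^2 .
\end{equation}
Let $q=A\xi(t)+w-\rho$. On $[t,t+H]$ we have $\dot\mu(s)-q=A(v(s)-\xi(t))$, and the Cauchy--Schwarz inequality gives
\[
\int_t^{t+H}\|\dot\xi\|\,ds\le\gamma_1\sqrt H\,J,\qquad\int_t^{t+H}\|\dot\mu-q\|\,ds\le\|A\|(1+\gamma_1H)\sqrt H\,J .
\]
Furthermore, $H\|q\|\le\|\mu(t+H)-\mu(t)\|+\int_t^{t+H}\|\dot\mu-q\|\,ds$, and the first term on the right is at most a constant times $D(t)$. With the error bound we obtain
\[
HD(t+H)\le\int_t^{t+H}D\,ds\le k_1\int_t^{t+H}\big(\|\dot\xi\|+\|\dot\mu\|\big)\,ds\le k_2D(t)+k_3J,
\]
where $k_1$ and $k_2$ do not depend on $H$. Taking $H=2k_2$ gives $D(t+H)\le\frac12D(t)+k_4J$, where we may assume $k_4\ge1$. If $k_4J\le D(t)/4$, then $D(t+H)\le\frac34D(t)$. Otherwise \eqref{DJ} gives $D(t+H)^2\le(1-1/(16k_4^2))D(t)^2$. So $D$ decays exponentially. The state is within $2D(t)$ of its limit and $v$ is a Lipschitz function of it. Hence $v-u^*$ decays exponentially, and so does $e$ in \eqref{ge}.

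Now let $z=y-t\rho$. The set $g^{-1}(0)$ is closed and convex, since it consists of the points $z'$ for which $-A^Tz'$ is normal to $U_\rho$ at $u^*$. Let $z'$ be the projection of $z$ onto it and let $D_z=\|z-z'\|$. By \eqref{ge}, \eqref{firm} and the error bound,
\[
\frac12\frac d{dt}D_z^2=(z-z')^TA\big(g(z)+e\big)\le-\frac{\|g(z)\|^2}{\gamma_4}+\|A\|D_z\|e\|\le-k_5D_z^2+k_6\|e\|^2 .
\]
So $D_z$ decays exponentially. The same then holds for $g(z)$, which is at most a constant times $D_z$, for $u-u^*=g(z)+e$, and for $\dot z=A(u-u^*)$. This proves the lemma.
\end{proof}

\end{document}
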